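\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\G}{\boldsymbol{\Gamma}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{$\mathrm{SL}(2,\mathbb{C})$ Gustafson Integrals from Liouville's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Derkachov, Manashov and Valinevich obtained from the open $\mathrm{SL}(2,\mathbb C)$ spin chain two integrals of Gustafson type for the gamma function of the complex field. The known derivations rely on the completeness of spin chain eigenfunctions, on multiple hypergeometric summation theorems, or on limits of elliptic beta integrals. We prove both identities, in every dimension and for integer and half-integer discrete parameters, by one elementary argument based on Lagrange interpolation and Liouville's theorem.
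\end{abstract}

\section{Introduction}

Gustafson extended Barnes' first lemma and the de Branges--Wilson integral to any number of variables~\cite{G92,G94}. His formulas reappear in the theory of $\mathrm{SL}(2,\mathbb R)$ spin chains, where Derkachov and Manashov also found a third integral of the same kind~\cite{DM17}. For the group $\mathrm{SL}(2,\mathbb C)$ each integration is accompanied by a summation, and Euler's function gives way to the gamma function of the complex field~\cite{GGR}. Derkachov, Manashov and Valinevich obtained the complex form of the first integral in~\cite{DMV17}. The complex forms of the other two, equations~\eqref{mainI} and~\eqref{mainJ} below, are the main result of their paper~\cite{DMV18}. Their derivation depends on the completeness of the representation of separated variables, and they asked for a more direct proof.

For~\eqref{mainI} several answers exist. Neretin treated the one-dimensional integral~\cite{N}. Derkachov and Manashov~\cite{DM20} proved the general case by writing the integral as a determinant and summing over residues. They evaluate the resulting series by Gustafson's multiple bilateral summation theorem, and then use a limit of two further identities from~\cite{G94}. Sarkissian and Spiridonov~\cite{SS} derived a balanced version with two more parameters by degenerating the elliptic $C_n$ beta integral twice. For~\eqref{mainJ} we know of no proof independent of spin chains. Its integrand contains the factors $1/\G(u_j+u_k)$, so the determinant representation of~\cite{DM20} does not apply. Independent proofs matter here, because such integrals are themselves used to prove completeness~\cite{M}.

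In this paper we prove both identities at once, in three steps. Lagrange interpolation shows that the ratio of the two sides is invariant under one shift of a parameter. This invariance glues the values of the ratio into an entire function, which is constant by Liouville's theorem. The constant is found in a limit where the integrand becomes a product of Poisson kernels. The only facts about special functions that we use are the functional equation, the reflection formula and Stirling's formula for Euler's gamma function. No hypergeometric series is summed, and there is no induction on the dimension.

The plan of deriving a recurrence in a parameter and then fixing a constant is an old one, see~\cite{G92,WZ}. The closest model is Spiridonov's proof of the elliptic beta integrals~\cite{S}. For~\eqref{mainI} our telescoping relation is a rational counterpart of his, and the normalization by pinching the contours also follows him. Spiridonov and Warnaar~\cite{SW} treated an elliptic relative of~\eqref{mainJ} in a similar way, and a recurrence of the shape~\eqref{recJ} appears for scalar products in~\cite{DM17}. What we add is a telescoping relation common to both integrals and the gluing step, which is special to the complex field.

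Section~\ref{s:def} introduces the integrals and settles their convergence. The recurrences are derived in Section~\ref{s:rec} and the identities in Section~\ref{s:id}. Section~\ref{s:sum} is a summary, and Appendix~\ref{s:app} extends the result from straight to deformed contours.

\section{Complex gamma integrals}\label{s:def}

\subsection{Gamma function of the complex field}

Our variables are pairs $u=(u,\bar u)=(n/2+\nu,-n/2+\nu)$ with $\nu\in\mathbb C$; the bar is not complex conjugation. In rational expressions $u$ stands for the first component. Pairs are added componentwise, a number $x$ is identified with $(x,x)$, and $e=(1,0)$. Thus $u\mapsto u+e$ sends $(n,\nu)$ to $(n+1,\nu+1/2)$ and leaves $\bar u$ fixed. For integer $n$ put
\[
\G(u)=\frac{\Gamma(u)}{\Gamma(1-\bar u)} .
\]
A sign $\pm$ in the argument of $\G$ means the product over all choices of signs. The functional equation and the reflection formula give
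\begin{equation}\label{fe}
\G(u+e)=u\,\G(u),\qquad \frac1{\G(\pm u)}=-(-1)^n u\bar u ,
\end{equation}
and show that $\G(u)$ equals $\Gamma(|n|/2+\nu)/\Gamma(1+|n|/2-\nu)$ up to a sign. Hence $\G$ has its poles at $\nu=-|n|/2-r$ and its zeros at $\nu=1+|n|/2+r$, where $r=0,1,\dots$, and
\begin{equation}\label{unit}
|\G(u)|=1\qquad\text{for }\re\nu=1/2 .
\end{equation}
Let $\zeta=|n|/2+i\operatorname{Im}\nu$ and $\br u=1+|\zeta|$. Since $|\G(u)|=|\Gamma(\zeta+\re\nu)/\Gamma(\zeta+1-\re\nu)|$ and $\re\zeta\ge0$, Stirling's formula yields
\begin{equation}\label{st}
|\G(u)|\asymp\br u^{2\re\nu-1},
\end{equation}
uniformly in $n$ and for bounded $\re\nu$. Here the upper bound holds away from the poles and the lower bound away from the zeros. We also use the following consequence of the triangle inequality:
\begin{equation}\label{tri}
\br{u\pm v}^s\le\br u^s\br v^{|s|},\qquad s\in\mathbb R .
\end{equation}

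\subsection{The two integrals}

Let $u_k=n_k/2+\nu_k$, $z_j=m_j/2+\mu_j$ and $w_j=p_j/2+\xi_j$, where the numbers $n_k,m_j,p_j$ all lie in $\mathbb Z$ or all lie in $\mathbb Z+1/2$. We write
\[
\int_c\D u=\sum_n\int_{c-i\infty}^{c+i\infty}\frac{d\nu}{2\pi i},\qquad
\D\boldsymbol u=\D u_1\cdots\D u_N .
\]
The number of integrations is $N\ge1$; it is called $N-1$ in~\cite{DMV18}. The function $\br u^{s}$ is integrable exactly when $s<-2$. The integrals to be evaluated are
\begin{align*}
I&=\frac1{2^NN!}\int_0\Phi\,\D\boldsymbol u,&
\Phi&=\frac{\prod_{k=1}^N\prod_{j=1}^{2N+2}\G(z_j\pm u_k)}{\prod_{k=1}^N\G(\pm2u_k)\prod_{j<k}\G(\pm u_j\pm u_k)},\\
J&=\frac1{N!}\int_c\Psi\,\D\boldsymbol u,&
\Psi&=\frac{\prod_{k=1}^N\rho(u_k)}{\prod_{j<k}\G(u_j+u_k)\,\G(\pm(u_j-u_k))},
\end{align*}
where $\rho(u)=\prod_{j=1}^N\G(u\pm w_j)\prod_{j=1}^{N+1}\G(z_j-u)$. In both cases we put $M=\sum_j\re\mu_j$, and we assume
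\begin{align}
&0<\re\mu_j, && M<1 &&\text{for }I,\label{domI}\\
&|\re\xi_k|<c<\re\mu_j, && M<1+(N-1)c &&\text{for }J.\label{domJ}
\end{align}
For $I$ we set $c=0$. For $J$ we have $(N+1)c<M$, and so $c<1/2$. Thus no poles lie on the contours.

Let $\Delta=\prod_{j<k}(u_j^2-u_k^2)$, and let $\bar\Delta$ be the same product in the variables $\bar u_k$. By~\eqref{fe},
\begin{align}
\Phi&=\mathrm{const}\cdot\Delta\bar\Delta\prod_k\Big(u_k\bar u_k\prod_j\G(z_j\pm u_k)\Big),\label{Phi}\\
\Psi&=\Delta\prod_{j<k}\frac{(-1)^{n_j-n_k}(\bar u_k-\bar u_j)}{\G(u_j+u_k+e)}\prod_k\rho(u_k).\label{Psi}
\end{align}
The factor in~\eqref{Phi} is constant because $n_k$ enters it only through $(-1)^{2n_k}$; cf.~\cite{DM20}.

Now we estimate the integrands. By~\eqref{st},
\begin{equation}\label{rho}
|\rho(u)|\le C\br u^{2M+2(N-1)\re\nu-3N-1}.
\end{equation}
The factor of $\Psi$ that couples $u_j$ and $u_k$ is at most $C\br{u_j-u_k}^2\br{u_j+u_k}^s$, where $s=1-2\re(\nu_j+\nu_k)\ge-1$. If $\br{u_j}\le\br{u_k}$, then by~\eqref{tri}
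\begin{equation}\label{pair}
\br{u_j-u_k}^2\br{u_j+u_k}^s\le4\br{u_k}^{2+s}\br{u_j}^{|s|}\le C\big(\br{u_j}\br{u_k}\big)^{2+s}.
\end{equation}
Adding the exponents, we get
\begin{equation}\label{bound}
|\Phi|\le C\prod_k\br{u_k}^{4M-6},\qquad
|\Psi|\le C\prod_k\br{u_k}^{2M-4-2\sum_{j\ne k}\re\nu_j},
\end{equation}
locally uniformly in the parameters. So $I$ and $J$ converge absolutely and are holomorphic in $\mu_j,\xi_j$ on the convex domains~\eqref{domI} and~\eqref{domJ}. The exponents in~\eqref{bound} are attained when a single variable tends to infinity, so the conditions on $M$ are also necessary for absolute convergence. Finally, $J$ does not depend on $c$: after the substitution $\nu_k=c+it_k$ it is a holomorphic function of $c$ that is invariant under imaginary shifts.

\section{Recurrence relations}\label{s:rec}

In this section $M<1/4$, and hence $c<1/8$. We shall use the rule
\begin{equation}\label{tel}
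\int_c\big(H(u+e)-H(u)\big)\,\D u=0 .
\end{equation}
It holds if the integral converges absolutely and, in the strips $c\le\re\nu\le c+1/2$, the function $H$ is holomorphic and $O(\br u^{-1-\delta})$ with $\delta>0$. Indeed, let $h_n$ be the integral of $H$ over $\re\nu=c$ at fixed~$n$. By Cauchy's theorem the $n$th term of~\eqref{tel} is $h_{n+1}-h_n$, and $h_n=O(|n|^{-\delta})$.

For an even polynomial $q(x)=\kappa x^{2N}+\text{lower terms}$, Lagrange interpolation in $x^2$ gives
\begin{equation}\label{lag}
q(z_1)-\kappa\prod_{k=1}^N(z_1^2-u_k^2)=\sum_{k=1}^Nq(u_k)\,\ell_k,\qquad
\ell_k=\prod_{j\ne k}\frac{z_1^2-u_j^2}{u_k^2-u_j^2}.
\end{equation}
We apply this to
\[
q(x)=W(x)+\frac{Y(-x)-Y(x)}{2x},
\]
with the following data:
\begin{align*}
&\text{for }I: & F&=\Phi, & W(x)&=0, & Y(x)&=\prod_{j=1}^{2N+2}(x-z_j), & \kappa&=\sum_jz_j;\\
&\text{for }J: & F&=\Psi, & W(x)&=\prod_{j=1}^N(x^2-w_j^2), & Y(x)&=\prod_{j=1}^{N+1}(x-z_j)\prod_{j=1}^N(x+u_j), & \kappa&=0 .
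\end{align*}
We claim that after multiplication by $F$ each term on the right of~\eqref{lag} is a difference,
\begin{equation}\label{cert}
F\,q(u_k)\,\ell_k=H_k\big|_{u_k\to u_k+e}-H_k,\qquad H_k=F\,\ell_k\,\frac{Y(u_k)}{2u_k},
\end{equation}
and that its integral vanishes. Note that $\Delta\ell_k$ is a polynomial that does not contain $u_k$ and has degree $2N-2$ in each of the other variables.

For $I$, equations~\eqref{fe} and~\eqref{Phi} show that up to a factor independent of the $k$th variable
\begin{equation}\label{HI}
H_k\propto\bar u_k\prod_{j\ne k}(\bar u_k^2-\bar u_j^2)\prod_{j=1}^{2N+2}\G(z_j+u_k)\,\G(z_j-u_k+e).
\end{equation}
The shift multiplies this by $\prod_j(z_j+u_k)/(z_j-u_k)=Y(-u_k)/Y(u_k)$, which proves~\eqref{cert}. For $J$,
\begin{equation}\label{HJ}
H_k\propto\prod_{j\ne k}\frac{(-1)^{n_k-n_j}(\bar u_k-\bar u_j)}{\G(u_k+u_j)}\prod_{j=1}^N\G(u_k\pm w_j)\prod_{j=1}^{N+1}\G(z_j-u_k+e).
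\end{equation}
The shift multiplies this by
\[
\frac{(-1)^{N-1}W(u_k)}{\prod_{j\ne k}(u_k+u_j)\prod_{j=1}^{N+1}(z_j-u_k)}=\frac{2u_kW(u_k)}{Y(u_k)} .
\]
Since now $Y(-u_k)=0$, we again get~\eqref{cert}.

Let us check the hypotheses of~\eqref{tel}. Fix the other variables on their contours. In the strips $c\le\re\nu_k\le c+1/2$ the functions~\eqref{HI} and~\eqref{HJ} have no poles, because $|\re\xi_j|<c<\re\mu_j$ and $2c+1/2<1$. By~\eqref{st} they are $O(\br{u_k}^{4M-3})$ and $O(\br{u_k}^{2M-2})$ there, and both exponents are below~$-1$. Next, $1/\G(u_j+u_k+e)$ is bounded on the contours and $(N-1)c<M$. So \eqref{st} and \eqref{Phi}--\eqref{rho} give
\[
|\Phi/\Delta|\le C\prod_j\br{u_j}^{4M-2N-4},\qquad
|\Psi/\Delta|\le C\prod_j\br{u_j}^{4M-2N-2}.
\]
The polynomial $\Delta\ell_k\,q(u_k)$ has degree at most $2N$ in each variable for $I$. For $J$ its degree is at most $2N-1$, because the terms $u_k^{2N}$ cancel in $q(u_k)$ and the other variables enter $q(u_k)$ linearly. In both cases the left side of~\eqref{cert} is $O\big(\prod_j\br{u_j}^{4M-3}\big)$, which is integrable. We may therefore integrate it over $u_k$ first, and the result is zero by~\eqref{tel}.

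Thus $F$ times the left side of~\eqref{lag} has integral zero. For $I$ and $J$ respectively, that left side is
\[
\prod_{j\ge2}(z_1+z_j)-\kappa\prod_k(z_1^2-u_k^2)
\qquad\text{and}\qquad
W(z_1)-\prod_{j\ge2}(z_1+z_j)\prod_k(z_1-u_k).
\]
The products over $k$ are exactly the factors that $\Phi$ and $\Psi$ acquire under $z_1\to z_1+e$. Hence
\begin{align}
I(z_1+e)\sum_jz_j&=I(z_1)\prod_{j\ge2}(z_1+z_j),\label{recI}\\
J(z_1+e)\prod_{j\ge2}(z_1+z_j)&=J(z_1)\prod_{j}(z_1^2-w_j^2).\label{recJ}
\end{align}

\section{Integral identities}\label{s:id}

By~\eqref{fe}, the recurrences~\eqref{recI} and~\eqref{recJ} are also satisfied by
\[
I_0=\frac{\prod_{j<k}\G(z_j+z_k)}{\G\big(\sum_jz_j\big)},\qquad
J_0=\frac{\prod_{j,k}\G(z_k\pm w_j)}{\prod_{j<k}\G(z_j+z_k)} .
\]
Let $R$ denote $I/I_0$ or $J/J_0$. We have to show that $R=1$.

\paragraph{The ratio does not depend on $z$.}
Start from a point with $M<1/4$ and put $M'=M-\re\mu_1$, so that $c+M'<1/4$. Keep $c$ and all parameters except $z_1$ fixed. Let $m_1$ take all its values and let
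\begin{equation}\label{strip}
c<\re\mu_1<3/4-M' .
\end{equation}
In this range the integral converges, and every $\G$ in $I_0$ or $J_0$ has an argument with $0<\re\nu<1$. So $R$ is holomorphic in $\mu_1$.

Regard $R$ as a function of $\bar z_1=\mu_1-m_1/2$. For each $m_1$, condition~\eqref{strip} describes a vertical strip in the $\bar z_1$-plane, of width strictly between $1/2$ and $1$. These strips cover the plane, and only neighbouring ones overlap. The overlap of the strips $m_1$ and $m_1+1$ is the part of the former where $M<1/4$, and there the recurrence gives $R(z_1+e)=R(z_1)$. Hence
\[
R=f(\bar z_1)\qquad\text{for a single entire function } f .
\]

The strips still cover the plane if $\re\mu_1$ is confined to a closed subinterval of~\eqref{strip} of length $1/2$, and then $\br{z_1}\asymp1+|\bar z_1|$. By~\eqref{st} and~\eqref{tri}, each factor of the integrand that contains $z_1$ contributes at most a power of $\br{z_1}$ to the constant in~\eqref{bound}. By~\eqref{st}, $1/I_0$ and $1/J_0$ also grow at most like a power of $\br{z_1}$. So $f$ is a polynomial, by Liouville's theorem.

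Now take $\re\mu_1=c+1/2$. By~\eqref{unit} the modulus of the integrand is then independent of $z_1$, so the integral is bounded. By~\eqref{st}, $|I_0|\asymp1$ and $|J_0|\asymp\br{z_1}^{2Nc-2M'}$. Thus $f=O(\br{z_1}^{2M'})$ along a line, and since $2M'<1$ the polynomial $f$ is constant.

By symmetry the same holds for each $z_j$. Any two points with $M<1/4$ and the same $w$ can be joined by changing one $z_j$ at a time, if the changes that lower $M$ are made first. Therefore $R$ is independent of all the $z_j$ in the region $M<1/4$.

\paragraph{The value of the ratio.}
We let $\epsilon\to0^+$ in the following families, which lie in the region $M<1/4$.
\begin{itemize}
\item For $I$, choose a set $A=\{\pm a_1,\dots,\pm a_N\}$ of $2N$ distinct points on the contour. Put $z_j=\epsilon+a_j$ and $z_{N+j}=\epsilon-a_j$ for $j\le N$. Fix $z_{2N+1}$ and $z_{2N+2}$ with $\re\mu_{2N+1}=\re\mu_{2N+2}=1/16$.
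\item For $J$, let $A=\{w_1,\dots,w_N\}$ consist of any distinct points with $\re\xi_j=b$, where $0<b<1/(4N+8)$. Put $z_j=w_j+2\epsilon$ for $j\le N$ and fix $z_{N+1}$ with $\re\mu_{N+1}=2b$. Take $c=b+\epsilon$ and replace $u_k$ by $u_k+\epsilon$, so that the contours become $\re\nu_k=b$.
\end{itemize}
In both cases the only factors of the integrand that become singular on the contour are $\G(\epsilon\pm(u_k-a))$ with $a\in A$. Choose disjoint segments $u=a+it$, $|t|\le\eta$, around the points of $A$. On them
\[
\frac{\G(\epsilon\pm it)}{\G(2\epsilon)}=\frac{2\epsilon}{\epsilon^2+t^2}\,g(\epsilon,t),
\]
where $g$ is continuous and $g(0,0)=1$. The Poisson kernel $2\epsilon/(\epsilon^2+t^2)$ is positive and, with respect to $dt/2\pi$, tends to the unit mass at $t=0$.

Divide the integrand by $\G(2\epsilon)^N$. By the estimates that led to~\eqref{bound}, the quotient is at most $C\prod_kP_\epsilon(u_k)$ with $C$ independent of $\epsilon$, where $P_\epsilon$ is the Poisson kernel on the segments and $\epsilon\br u^{-3}$ elsewhere. So the region in which some $u_k$ lies outside the segments contributes $O(\epsilon)$. On a product of segments the quotient is a product of $N$ Poisson kernels and a function continuous up to $\epsilon=0$, and its integral tends to the value of that function at the centre. This value vanishes if $u_j=u_k$ for some $j\ne k$, and for $I$ also if $u_j=-u_k$. There remain $2^NN!$ centres for $I$ and $N!$ for $J$. They contribute equally by symmetry, which cancels the prefactors. Evaluating at $u_k=a_k$ and at $u_k=w_k$, we find
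\begin{align*}
\frac I{\G(2\epsilon)^N}&\to\prod_{j<k}\G(\pm a_j\pm a_k)\prod_k\G(z_{2N+1}\pm a_k)\,\G(z_{2N+2}\pm a_k),\\
\frac J{\G(2\epsilon)^N}&\to\prod_{j<k}\G(\pm(w_j-w_k))\prod_{j\le k}\G(w_j+w_k)\prod_k\G(z_{N+1}-w_k).
\end{align*}
Direct substitution shows that $I_0/\G(2\epsilon)^N$ and $J_0/\G(2\epsilon)^N$ have the same nonzero limits. Hence $R=1$.

Thus $I=I_0$ for $M<1/4$, and $J=J_0$ for $M<1/4$ and distinct $w_j$ with $\re\xi_j=b$. For each choice of the discrete parameters, the identity theorem extends these equalities to the whole of~\eqref{domI} and~\eqref{domJ}. We have proved the following.

\medskip\noindent\textbf{Theorem.}
\emph{Let $N\ge1$, and let $n_k,m_j,p_j$ be all integers or all half-integers. Under the conditions~\eqref{domI},}
\begin{equation}\label{mainI}
\frac1{2^NN!}\int_0\frac{\prod_{k=1}^N\prod_{j=1}^{2N+2}\G(z_j\pm u_k)}{\prod_{k=1}^N\G(\pm2u_k)\prod_{j<k}\G(\pm u_j\pm u_k)}\,\D\boldsymbol u
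=\frac{\prod_{1\le j<k\le2N+2}\G(z_j+z_k)}{\G\big(\sum_{j=1}^{2N+2}z_j\big)},
\end{equation}
\emph{and under the conditions~\eqref{domJ},}
\begin{equation}\label{mainJ}
\frac1{N!}\int_c\frac{\prod_{k=1}^N\big(\prod_{j=1}^N\G(u_k\pm w_j)\prod_{j=1}^{N+1}\G(z_j-u_k)\big)}{\prod_{j<k}\G(u_j+u_k)\,\G(\pm(u_j-u_k))}\,\D\boldsymbol u
=\frac{\prod_{k=1}^{N+1}\prod_{j=1}^N\G(z_k\pm w_j)}{\prod_{1\le j<k\le N+1}\G(z_j+z_k)} .
\end{equation}

\medskip
These are the two identities of~\cite{DMV18}. As stated there, the straight contours may be replaced by contours that separate the series of poles; this is proved in Appendix~\ref{s:app}. For $N=1$ they are the complex de Branges--Wilson integral and the complex form of Barnes' first lemma.

Although we did not need it, the first integral~\cite{DMV17} follows in the same way. It reads
\[
\frac1{N!}\int_0\frac{\prod_{k=1}^N\prod_{j=1}^{N+1}\G(z_j-u_k)\,\G(w_j+u_k)}{\prod_{j<k}\G(\pm(u_j-u_k))}\,\D\boldsymbol u
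=\frac{\prod_{j,k=1}^{N+1}\G(z_j+w_k)}{\G\big(\sum_{j}(z_j+w_j)\big)},
\]
where $\re\mu_j,\re\xi_j>0$ and now $M=\sum_j\re(\mu_j+\xi_j)<1$. The integrand $F$ is $O\big(\prod_k\br{u_k}^{2M-4}\big)$. One interpolates in $x$ instead of $x^2$, with
\[
q(x)=\prod_j(x+w_j)-\prod_j(x-z_j),\qquad
\ell_k=\prod_{j\ne k}\frac{z_1-u_j}{u_k-u_j},\qquad
H_k=F\ell_k\prod_j(u_k-z_j).
\]
Then $Fq(u_k)\ell_k=H_k|_{u_k\to u_k+e}-H_k$ is $O\big(\prod_j\br{u_j}^{2M-3}\big)$, and $H_k=O(\br{u_k}^{2M-2})$. So for $M<1/4$ the shift $z_1\to z_1+e$ multiplies both sides by $\prod_j(z_1+w_j)/\sum_j(z_j+w_j)$. The gluing argument applies with $c=0$ to each $z_j$, and by the symmetry $u\to-u$ to each $w_j$. Finally, take $z_j=\epsilon+a_j$ and $w_j=\epsilon-a_j$ for $j\le N$. After division by $\G(2\epsilon)^N$, both sides tend to $\prod_{j<k}\G(\pm(a_j-a_k))\prod_k\G(z_{N+1}-a_k)\G(w_{N+1}+a_k)$.

\section{Summary}\label{s:sum}

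The $\mathrm{SL}(2,\mathbb C)$ Gustafson integrals follow from the interpolation formula~\eqref{lag} and two features of the function $\G$. First, the shift by $e$ moves the discrete and the continuous parameter together, so one recurrence joins infinitely many narrow strips of convergence into a whole plane. Second, $\G$ grows like a power in those strips, so Liouville's theorem applies. The proof makes no use of spin chains, and the identities can therefore be used in completeness proofs without circularity.

\appendix
\section{Deformed contours}\label{s:app}

Call the poles of $\G(z_j+u)$ in $I$, and those of $\G(u\pm w_j)$ in $J$, \emph{left} poles. Call the poles of $\G(z_j-u)$ \emph{right} poles. A separating contour consists of one upward simple curve in the $\nu$-plane for each $n$. It coincides with a line $\re\nu=c$ for large $\br u$, and it has the left poles on its left and the right poles on its right. In $J$ with $N\ge2$, the factor $1/\G(u_j+u_k)$, which equals $\G(1-u_j-u_k)$ up to a sign, has poles as well. They are not discussed in~\cite{DMV18}. We keep them on the right, where they lie for straight contours: this factor must be regular whenever $u_j$ and $u_k$ are both on or to the left of the contour. This forces $c<1/2$.

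Suppose that $\re\nu>a$ on a separating contour. We show that \eqref{mainI} holds on it if $M<1$, and that \eqref{mainJ} holds on it if $M<1+(N-1)a$.

The bounds~\eqref{bound} remain valid, because~\eqref{pair} needs $s\ge-1$ only when both variables are large. So the integrals converge absolutely. Decrease $a$ slightly, if necessary, so that no left pole has $\re\nu=a$. Let $K$ consist of the lines $\re\nu=a$ and of small positively oriented circles around the finitely many left poles to the right of them. By Cauchy's theorem we can replace the contour by $K$, one variable at a time. For the same reason the integral over $K^N$ does not depend on the admissible value of $a$. It is holomorphic in the parameters, since $K$ can be kept fixed when they vary slightly.

This integral is defined whenever there is an $a$ for which the condition on $M$ holds, $\re\mu_j>a$, and, for $J$ with $N\ge2$, also $a<1/2$ and $|\re\xi_j|<1-a$. One has only to exclude a locally finite family of complex hyperplanes, on which a left pole meets a right pole or (for $J$ with $N\ge2$) two left poles, possibly equal, add up to a zero of~$\G$. The resulting set of parameters is a convex open set with these hyperplanes removed, so it is connected. It contains the domain~\eqref{domI} or~\eqref{domJ}. It also contains the given parameters, because the points $z_j$, and for $J$ with $N\ge2$ the points $1\pm w_j$, lie to the right of the given contour. The claim now follows from the Theorem by analytic continuation.

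\begin{thebibliography}{99}

\bibitem{DM17} Derkachov S.\'E., Manashov A.N., Spin chains and Gustafson's integrals, \emph{J.~Phys.~A} \textbf{50} (2017), 294006, arXiv:1611.09593.

\bibitem{DM20} Derkachov S.\'E., Manashov A.N., On complex gamma-function integrals, \emph{SIGMA} \textbf{16} (2020), 003, arXiv:1908.01530.

\bibitem{DMV17} Derkachov S.\'E., Manashov A.N., Valinevich P.A., Gustafson integrals for $\mathrm{SL}(2,\mathbb C)$ spin magnet, \emph{J.~Phys.~A} \textbf{50} (2017), 294007, arXiv:1612.00727.

\bibitem{DMV18} Derkachov S.\'E., Manashov A.N., Valinevich P.A., $\mathrm{SL}(2,\mathbb C)$ Gustafson integrals, \emph{SIGMA} \textbf{14} (2018), 030, arXiv:1711.07822.

\bibitem{GGR} Gel'fand I.M., Graev M.I., Retakh V.S., Hypergeometric functions over an arbitrary field, \emph{Russian Math. Surveys} \textbf{59} (2004), 831--905.

\bibitem{G92} Gustafson R.A., Some $q$-beta and Mellin--Barnes integrals with many parameters associated to the classical groups, \emph{SIAM J. Math. Anal.} \textbf{23} (1992), 525--551.

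\bibitem{G94} Gustafson R.A., Some $q$-beta and Mellin--Barnes integrals on compact Lie groups and Lie algebras, \emph{Trans. Amer. Math. Soc.} \textbf{341} (1994), 69--119.

\bibitem{M} Manashov A.N., Unitarity of the SoV transform for $\mathrm{SL}(2,\mathbb C)$ spin chains, arXiv:2303.11461.

\bibitem{N} Neretin Yu.A., An analog of the Dougall formula and of the de Branges--Wilson integral, arXiv:1812.07341.

\bibitem{SS} Sarkissian G.A., Spiridonov V.P., Complex and rational hypergeometric functions on root systems, arXiv:2407.05348.

\bibitem{S} Spiridonov V.P., Short proofs of the elliptic beta integrals, \emph{Ramanujan J.} \textbf{13} (2007), 265--283, arXiv:math/0408369.

\bibitem{SW} Spiridonov V.P., Warnaar S.O., Inversions of integral operators and elliptic beta integrals on root systems, \emph{Adv. Math.} \textbf{207} (2006), 91--132, arXiv:math/0411044.

\bibitem{WZ} Wilf H.S., Zeilberger D., An algorithmic proof theory for hypergeometric (ordinary and ``$q$'') multisum/integral identities, \emph{Invent. Math.} \textbf{108} (1992), 575--633.

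\end{thebibliography}

\end{document}
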